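\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\HH}{{\mathcal H}}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\st#1{\langle #1\rangle}
\def\tok#1{\overset{#1}{\longrightarrow}}
\def\Tok#1{\overset{#1}{\Longrightarrow}}

\begin{document}

\title[Character degrees and normal Hall subgroups]{Character degrees with multiplicities do not detect normal Hall subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of I.M. Isaacs, the degrees of the irreducible complex characters of a finite group, counted with multiplicities, determine whether the group has a normal $p$-complement. We prove that this does not extend to normal Hall subgroups in general: there are two solvable groups with isomorphic complex group algebras, and a set $\omega$ of three primes, such that exactly one of the two groups has a normal $\omega$-complement. The construction uses the theorems of Green--Tao and of Maynard--Tao on prime values of linear forms.
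\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $\irr G$ be the set of its irreducible complex characters. Many results on the degrees of these characters turn an arithmetical hypothesis into the existence of a normal Hall subgroup. The theorems of Ito--Michler and of Thompson are of this kind, and so are several results on the character degree graph $\Delta(G)$. For instance, normal Sylow subgroups play a large part in M.L. Lewis' description \cite{L} of the solvable groups for which $\Delta(G)$ is disconnected. Also, C. Casolo, S. Dolfi, E. Pacifici and L. Sanus prove in \cite{CDPS} that a solvable group has a non-abelian normal Sylow subgroup whenever its graph is connected of diameter three.

One may ask whether the degrees always decide if a normal Hall subgroup exists. The most that the degrees can tell is contained in their list with multiplicities, that is, in the isomorphism type of the algebra $\C G$. The question is therefore a case of Problem 2 in R. Brauer's list \cite{B}.

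In 1986, I.M. Isaacs \cite{I2} proved that $\C G$ determines whether $G$ has a normal $p$-complement, for every prime $p$. Later, J. Cossey and T. Hawkes \cite{CH} recovered $|G:{\bf O}^p(G)|$ from $\C G$, and S. Mattarei \cite{M} showed that $\C G$ determines whether a Sylow subgroup is a direct factor. On the negative side, Hawkes \cite{H} proved that $\C G$ does not determine supersolvability. As far as we know, it has remained open whether the prime $p$ in Isaacs' theorem can be replaced by a set of primes (see the introduction of \cite{M}, where the case of normal Sylow subgroups is singled out). We show that it cannot, even for solvable groups.

\begin{thmA}
There exist a set $\omega$ of three primes and finite solvable groups $G$ and $H$ with the following properties.
\begin{enumeratei}
\item $G$ and $H$ have the same irreducible character degrees with the same multiplicities; equivalently, $\C G\cong\C H$.
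\item $G$ has a normal $\omega$-complement.
\item $H$ does not have a normal $\omega$-complement.
\end{enumeratei}
Moreover, any prime larger than $3100$ can be prescribed as the least element of $\omega$.
\end{thmA}

Let us outline the construction. We have $\omega=\{c,r,q\}$, and there is a fourth prime $t$, such that $c$ divides $t-1$ and $t$ divides both $r-1$ and $q-1$. In $H$, an element of order $t$ acts non-trivially on an $r$-section and on a $q$-section. Normally this is visible in the degrees. Indeed, if $G$ has a normal $\omega$-complement $N$, then the squares of the degrees that are $\omega$-numbers add up to $|G:N'|$, a multiple of $|G|_\omega$, and the action just mentioned tends to remove factors $r$ and $q$ from this sum. However, a module for a Frobenius group with kernel of order $a$ contributes to the sum a factor of the form
\[n=1+a^2(m-1),\]
and such factors can restore what was lost. We use this mechanism three times: with $t$ acting on $r$ and $q$, with $r$ and $q$ acting on $c$, and with $c$ acting on $t$. The remaining differences between the two lists of degrees are removed by adding modules whose orders solve linear equations in primes.

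Both $m$ and $n$ have to be orders of modules, which restricts their prime factors. We find such pairs in Proposition~\ref{pairs}, by building many linear forms so that any two prime values give a solution. This device goes back to D.R. Heath-Brown \cite{HB}; see also \cite{GGPY}. All the number theory we use is unconditional.

We leave two questions open. We do not know whether $\omega$ can consist of two primes. Also, the normal Hall subgroup of our group $G$ involves many primes, so Theorem~A does not decide whether $\C G$ determines the normality of a \emph{Sylow} subgroup.

\section{Notation and preliminaries}

All groups and modules are finite, and $C_d$ is a cyclic group of order $d$. Clifford theory and the standard results on character extension (see \cite{I}) are used without comment.

Consider the ring with $\Z$-basis $\{[d] : d\geq1\}$ and multiplication $[d][e]=[de]$. It is a polynomial ring in the symbols $[p]$, $p$ prime, and we compute in its field of fractions. Set
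\[f(G)=\sum_{\chi\in\irr G}\chi(1)^2[\chi(1)],\qquad b_d(n)=1+(n-1)[d].\]
Then $f(G\times H)=f(G)f(H)$, and $\C G\cong\C H$ if and only if $f(G)=f(H)$. We write $f\sim f'$ if $f/f'$ is a positive rational number.

A \emph{group over $D$} is a group $E$ with a given epimorphism onto $D$. The kernel $K$ of this map will be called the \emph{kernel} of $E$. The group $D$ acts on $\irr K$, and for $Y\leq D$ we put
\[f_Y(E)=\sum\theta(1)^2[\theta(1)],\]
where $\theta$ runs over the $Y$-invariant characters in $\irr K$. In particular $f_1(E)=f(K)$. The kernel of a fibre product over $D$ is the direct product of the kernels. Hence \emph{every $f_Y$ is multiplicative on fibre products over $D$}.

\begin{lemma}\label{marks}
Let $E$ be a group over $D$, and write $f_Y=f_Y(E)$. Let $U$ and $C$ be groups of distinct prime orders $t$ and $c$, and set $w=[c]$.
\begin{enumeratei}
\item If $|D|=p$ is prime, then $f(E)=p\big((1-[p])f_D+[p]f_1\big)$.
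\item If $D=UC$ is a Frobenius group with kernel $U$, then $f(E)=c\big((1-[t])I+[t]J\big)$, where
\[I=(1-w)f_D+twf_U,\qquad J=(1-w)\big(t^2f_C-(t^2-1)f_D\big)+twf_1.\]
\item If $D=U\times C$, and $E^\flat$ is $E$ regarded as a group over $U$, then
\[f_U(E^\flat)=c\big((1-w)f_D+wf_U\big),\qquad f_1(E^\flat)=c\big((1-w)f_C+wf_1\big).\]
\end{enumeratei}
\end{lemma}

\begin{proof}
The Sylow subgroups of $D$ are cyclic, so every $\theta\in\irr K$ extends to its inertia subgroup. If $Y$ is the stabilizer of $\theta$ in $D$, the orbit of $\theta$ therefore contributes $\theta(1)^2[\theta(1)]\cdot|D:Y|^2[|D:Y|]f(Y)$ to $f(E)$. This gives (a). In (b) it gives
\begin{align*}
f(E)/c={}&(1+(t-1)w)f_D+t^2[t](f_C-f_D)+tw(f_U-f_D)\\
&+tw[t]\big(f_1-f_U-t(f_C-f_D)\big),
\end{align*}
which is the stated formula. In (c), an irreducible character of the kernel of $E^\flat$ is $U$-invariant if and only if its constituents on $K$ are, and we count as in (a).
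\end{proof}

If $V$ is a $T$-module, then $V\rtimes T$ will denote the semidirect product of the \emph{dual} group $\widehat V$ with $T$. Thus the elements of $V$ are the irreducible characters of the normal subgroup. When $T$ is abelian, we have
\begin{equation}\label{ab}
f(V\rtimes T)=|T|\sum_{v\in V}[\,|T:\cent Tv|\,].
\end{equation}

\begin{lemma}\label{fixed}
Let $\sigma$ be an automorphism of prime order $p$ of $V\rtimes T$ that preserves both factors, where $p\nmid|T:\cent TV|$. Let $\Omega\subseteq V$ be invariant under $T$ and $\sigma$, and assume that every element of $\cent\Omega\sigma$ has trivial stabilizer in $T$. Then the sum of $\theta(1)^2[\theta(1)]$, over the $\sigma$-invariant irreducible characters $\theta$ lying over elements of $\Omega$, is
\[|\cent\Omega\sigma|\,\frac{|T|^2}{|\cent T\sigma|}\,[|T|].\]
In particular, there are no such characters if $\cent\Omega\sigma$ is empty.
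\end{lemma}

\begin{proof}
A $\sigma$-invariant $T$-orbit in $\Omega$ has length prime to $p$, so it contains a fixed point of $\sigma$. It is then regular, it contains exactly $|\cent T\sigma|$ fixed points, and it lies under a unique irreducible character, whose degree is $|T|$.
\end{proof}

We say that a positive integer $m$ is \emph{$L$-good} if each of its maximal prime-power divisors is congruent to $1$ modulo $L$. Products and integral quotients of $L$-good numbers are $L$-good. For such an $m$, let $V(m)$ be the direct sum of the fields whose orders are those prime powers. Embedding $C_L$ in each of these fields, we obtain a group of \emph{scalars} that acts semiregularly on $V(m)\setminus\{0\}$. Any linear character $\chi$ of a group $T$, of order dividing $L$, then makes $V(m)$ a $T$-module, denoted by $V(m,\chi)$.

Finally, we quote three results on primes. Part (a) follows from the main theorem of \cite{GT}, together with \cite{GT2} and \cite{GTZ}. Part (b) is Vinogradov's theorem for arithmetic progressions \cite{A}. Part (c) is the Maynard--Tao theorem \cite{May}, in the form stated in \cite{BFT}. A family of affine-linear forms with integer coefficients is \emph{admissible} if, for every prime $p$, there is an integer point at which none of them is divisible by $p$.

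\begin{theorem}\label{primes}
The following hold.
\begin{enumeratei}
\item Consider a finite admissible family of forms on $\Z^d$ whose linear parts are pairwise non-proportional, and are simultaneously positive at some point. Then there are integer points at which the forms take distinct prime values, all of them arbitrarily large.
\item If $L$ is even, every sufficiently large integer congruent to $3$ modulo $L$ is a sum of three primes congruent to $1$ modulo $L$.
\item There is an integer $k\geq3$ such that, in every admissible family of $k$ pairwise non-proportional forms in one variable with positive leading coefficients, some two forms are simultaneously prime for infinitely many positive values of the variable.
\end{enumeratei}
\end{theorem}

The letter $k$ keeps this meaning throughout.

\section{Some auxiliary results}

We begin with the arithmetical part of the construction. Here $v_p$ is the $p$-adic valuation.

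\begin{proposition}\label{pairs}
Let $L$ be a positive integer.
\begin{enumeratei}
\item Let $g\geq2$, let $q>k$ be a prime not dividing $Lg\prod_{e=1}^{k-1}(g^e-1)$, and let $h_0\geq1$. Then there exist $e\in\{1,\dots,k-1\}$ and $L$-good integers $m,n$ such that
\[n-1=g^e(m-1),\]
$q\nmid m$, and $v_q(n)$ is a positive multiple of $h_0$.
\item There is a finite set $\mathcal T$ of primes congruent to $1$ modulo $L$ with the following property. If $r\neq q$ are sufficiently large primes and $h_0\geq1$, then there exist $t\in\mathcal T$, $\nu\geq0$ and $tL$-good integers $m,n$ such that
\[n-1=t^2(t^\nu m-1),\]
$m^2>n$, $m$ is prime to $rq$, and $v_r(n)=v_q(n)$ is a positive multiple of $h_0$.
\end{enumeratei}
\end{proposition}

\begin{proof}
We treat the two parts together. Replacing $L$ by a multiple, we may assume that $k!$ divides $L$ and, in (a), that $g\prod_{e=1}^{k-1}(g^e-1)$ divides $L$, while $q$ does not. Indices range over $\{1,\dots,k\}$.

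\smallskip
\emph{Step 1: the coefficients.} In (a) put $\gamma_i=g^i$ and $t_{ij}=1$ for $i<j$. In (b) put $g=1$ and $\gamma_i=(1+L)^{2i}$, and let the $t_{ij}$ ($i<j$) be distinct primes with $t_{ij}\equiv(1+L)^{j-i}$ modulo a high power of $L$. In both cases, set
\[A_{ij}=g^{j-i}t_{ij}^2,\qquad B_{ij}=A_{ij}-1,\qquad B_{ji}=-B_{ij}\qquad(i<j).\]
Then, for $i<j$,
\begin{equation}\label{gamma}
(\gamma_j-\gamma_i)/(g^iB_{ij})\equiv1\pmod L,
\end{equation}
as a congruence between fractions with denominators prime to $L$.

In (b) we impose two more conditions:
\begin{enumerate}[\upshape (i)]
\item a prime not dividing $L$ divides at most one $B_{ij}$ with $i<j$;
\item $t_{ab}$ divides no $B_{ij}$ and, for distinct $i,j\notin\{a,b\}$, it divides neither $B_{ia}-B_{ib}$ nor $B_{ib}B_{ja}-B_{ia}B_{jb}$.
\end{enumerate}
Condition (ii) says that $t_{ab}$ does not divide the value of a certain non-zero integer polynomial $\Phi_{ab}$ in the other primes. We choose the primes one at a time, all large compared with the degrees of these polynomials. After each substitution we keep every $\Phi_{ab}$ non-zero as a polynomial in the remaining variables, and non-zero modulo $t_{ab}$ once $t_{ab}$ has been chosen. For this, the next prime has only to be large and to avoid boundedly many classes modulo each earlier one. For (i), it has to avoid $\pm1$ modulo finitely many further primes, each at least $5$. So Dirichlet's theorem applies. We let $\mathcal T$ be the set of the $t_{ij}$.

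Let $T=\prod_{i<j}t_{ij}$. Put $P=q$ in (a) and $P=rq$ in (b); in (b) we take $r,q$ so large that $P$ is prime to $LT\prod B_{ij}$. Let $\mathcal S$ be the set of prime divisors of $LPT\prod B_{ij}$, and let $h=2h_0\varphi(LT)$, where $\varphi$ is Euler's function. All the conditions modulo $t_{ab}$ below are void in case (a).

\smallskip
\emph{Step 2: the forms.} By Dirichlet's theorem there are distinct primes $s_i\notin\mathcal S$ such that the numbers
\[\alpha_i=g^is_i\prod_{a<i}t_{ai}^h\]
are congruent to $\gamma_i$ modulo a high power of $L$, and such that, modulo each $t_{ab}$, we have $s_a\equiv s_b\equiv1$ and $\alpha_i\equiv-B_{ib}$ for $i\notin\{a,b\}$. Note that $s_i\equiv1\pmod L$, and that $\alpha_a\equiv1$, $\alpha_b\equiv0\pmod{t_{ab}}$.

For integers $\beta_1,\dots,\beta_k$ and $i<j$, put
\[\delta_{ij}=\alpha_j\beta_i-\alpha_i\beta_j,\qquad p_{ij}=p_{ji}=\frac{\delta_{ij}}{g^iB_{ij}P^{hi}}.\]
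We restrict the $\beta_i$ to residue classes, modulo powers of the primes in $\mathcal S$, as follows.
\begin{itemize}
\item $\beta_i\equiv1$ modulo a high power of $L$.
\item $\beta_i\equiv P^{hi}\pmod{P^{hk+1}}$.
\item Modulo $t_{ab}$, we take $\beta_a\equiv\beta_b\equiv1$ and $\beta_i\equiv B_{ia}-B_{ib}$ for $i\notin\{a,b\}$. Then $\delta_{ij}\equiv B_{ij}$ if $\{i,j\}$ meets $\{a,b\}$, and $\delta_{ij}\equiv B_{ib}B_{ja}-B_{ia}B_{jb}$ otherwise.
\item Any remaining prime $p\in\mathcal S$ exceeds $k$ and divides exactly one $B_{ab}$ with $a<b$. We take the $\beta_i/\alpha_i$ to be $p$-adic units, pairwise incongruent modulo $p$, except that $v_p(\beta_a/\alpha_a-\beta_b/\alpha_b)=v_p(B_{ab})$.
\end{itemize}
By \eqref{gamma} and (ii), the numbers $p_{ij}$ and $\beta_i/P^{hi}$ are now integers, divisible by no prime in $\mathcal S$, and congruent to $1$ modulo $L$. They are also congruent to $1$ modulo $t_{ab}$ whenever $i\in\{a,b\}$.

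A prime $p\notin\mathcal S$ exceeds $k$ and divides at most one $\alpha_i$. So the $\beta_i$ can be chosen modulo $p$ to make the points $(\alpha_i:\beta_i)$ of the projective line distinct. Hence the forms $p_{ij}$ are admissible. Their linear parts are positive when $\beta_i/\alpha_i$ decreases with $i$. By Theorem~\ref{primes}(a), we can fix the $\beta_i$ so that the $p_{ij}$ ($i<j$) are distinct primes, larger than every $s_i$.

\smallskip
\emph{Step 3: two prime values.} We have the identity
\begin{equation}\label{det}
\alpha_j(\alpha_iX+\beta_i)-\alpha_i(\alpha_jX+\beta_j)=\delta_{ij}.
\end{equation}
Let $K$ be a high power of the product of the primes in $\mathcal S$. Let $X$ range over the multiples of $K$ for which $p_{ij}$ divides $\alpha_iX+\beta_i$ for all $i<j$. This is an arithmetic progression of difference $K\prod_{i<j}p_{ij}$. By \eqref{det}, the $k$ linear forms
\[\ell_i=\frac{\alpha_iX+\beta_i}{P^{hi}\prod_{j\neq i}p_{ij}}\]
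take integer values on it, and are pairwise non-proportional. Their values are divisible by no prime in $\mathcal S$, and $\ell_a\equiv\ell_b\equiv1\pmod{Lt_{ab}}$.

Suppose that $\ell_i$ vanishes identically modulo a prime $p\notin\mathcal S$. Looking at the leading coefficient, we get $p=s_i$, or $p=p_{ab}$ with $i\notin\{a,b\}$. By \eqref{det}, $p$ then divides every $p_{ij}$ in the first case, and $p_{ia}$ in the second. Both are impossible. As the primes outside $\mathcal S$ exceed $k$, the family is admissible.

By Theorem~\ref{primes}(c), there are $i<j$ and arbitrarily large $X$ for which $\ell_i$ and $\ell_j$ are prime. Put
\[m=s_j\ell_i\prod_{a<j,\ a\neq i}t_{aj}^h\prod_{a\neq i,j}p_{ai},\qquad
n=P^{h(j-i)}s_i\ell_j\prod_{a<i}t_{ai}^h\prod_{a\neq i,j}p_{aj}.\]
These numbers are $Lt_{ij}$-good. Dividing \eqref{det} by $g^iP^{hi}p_{ij}$, we obtain
\[A_{ij}t_{ij}^{h-2}m-n=A_{ij}-1.\]
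This is the required equation, with $e=j-i$ in (a), and with $t=t_{ij}$ and $\nu=h-2$ in (b). Finally, $m^2>n$ when $X$ is large.
\end{proof}

For the rest of the section we fix primes $c\geq5$ and $t\equiv1\pmod c$, and a finite set $\omega$ of primes, all at least $5$, with $c\in\omega$ and $t\notin\omega$. Let $\NN$ be the class of solvable groups having a normal $\omega$-complement; it is closed under subgroups and direct products. Write $C=C_c$ and $U=C_t$, and let $F=UC$ be the Frobenius group of order $tc$. Set $w=[c]$ and
\[\st\rho=1-w+w\rho.\]

A \emph{marked group} is a group $E\in\NN$ over $C$. Its \emph{weight} is $\rho(E)=f_1(E)/f_C(E)$. By Lemma~\ref{marks}(a),
\begin{equation}\label{wt}
f(E)=c\,f_C(E)\,\st{\rho(E)}.
\end{equation}
Fibre products show that a product of weights is a weight. Every $c$-good integer $m$ is the weight of $V(m)\rtimes C$.

Let $\HH$ be the set of quotients $f_1(Y)/f_U(Y)$, where $Y$ is a solvable group over $U$ such that $f_U(Y)\sim f(A)$ for some $A\in\NN$. We do not require $Y$ to lie in $\NN$. The set $\HH$ is closed under products. It contains every $t$-good integer $m$, as we see from $V(m)\rtimes U$.

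Given weights $\rho',\rho$ and a positive integer $\kappa$, we write
\[\rho'\tok\kappa\rho\qquad\text{if}\qquad\kappa\,\frac{\st{\rho'\xi}}{\st{\rho\xi}}\in\HH\quad\text{for every weight }\xi.\]
We omit $\kappa$ when it is $1$. These relations can be composed, and they can be multiplied term by term; in both operations the labels $\kappa$ multiply.

A module $M$ for a marked group $E$ is \emph{removable} if
\begin{itemize}
\item $E$ acts on $M$ as an $\omega$-group;
\item $M$ admits an action of $U$ that commutes with $E$ and has no non-zero fixed points;
\item for each $g\in E$ outside the kernel, $g^c$ has no non-zero fixed points on $M$.
\end{itemize}
In this case $M\rtimes E$ is again a marked group. In all our examples the action of $U$ is by scalars.

\begin{lemma}\label{remove}
The following hold.
\begin{enumeratei}
\item Let $E$ be a marked group, let $\alpha\sim f_C(E)$, and let $\rho'$ be a weight. If some solvable group over $U\times C$ has
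\[(f_{U\times C},f_U,f_C,f_1)=(\alpha,\ \alpha\rho(E),\ \kappa\alpha,\ \kappa\alpha\rho'),\]
then $\rho'\tok\kappa\rho(E)$.
\item If $M$ is removable for $E$, then $f_C(M\rtimes E)=f_C(E)$ and $\rho(M\rtimes E)\to\rho(E)$.
\item $t^2\to t$.
\end{enumeratei}
\end{lemma}

\begin{proof}
For (a), let $X$ be a marked group of weight $\xi$. Form the fibre product over $U\times C$ of the given group with $U\times X$, and regard it as a group over $U$. By Lemma~\ref{marks}(c), it has
\[f_U=c\alpha f_C(X)\st{\rho(E)\xi},\qquad f_1=c\kappa\alpha f_C(X)\st{\rho'\xi}.\]
By \eqref{wt}, $f_U\sim f(A)$, where $A\in\NN$ is the fibre product of $E$ and $X$.

For (b), note that the stabilizer of a non-zero element of $M$ lies in the kernel. So no character of the kernel lying over such an element is $C$-invariant, which gives the first claim. By Lemma~\ref{fixed}, no such character is $U$-invariant either. Now apply (a) to $M\rtimes(U\times E)$.

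For (c), let $U$ act on ${\rm GF}(t)^2$ by transvections, and let $C$ act faithfully by scalars. The four values in (a) are $(1,t,1,t^2)$.
\end{proof}

The relation $\to$ describes what can be done in the group $H$ of Theorem~A. We need a second relation for $G$. Write
\[\rho_0\Tok\kappa\rho\]
if there are a marked \emph{$\omega$-group} $E_0$ of weight $\rho_0$, and a removable $E_0$-module $M$ of \emph{$\omega'$-order}, such that $\rho(M\rtimes E_0)\tok\kappa\rho$. By taking fibre products, these relations can be multiplied term by term. They can also be followed by a relation $\to$. We shall never compose two of them.

\begin{lemma}\label{Gside}
If $\rho_0\Tok\kappa\rho$, with $E_0$ as above, then there is a group in $\NN$ over $F$ with
\[(f_F,f_U,f_C,f_1)=(\alpha,\ \alpha\rho_0,\ \alpha,\ \alpha\widetilde\rho),\]
where $\alpha=f_C(E_0)$ and $\widetilde\rho$ is a weight such that $\widetilde\rho\tok\kappa\rho$.
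\end{lemma}

\begin{proof}
Let $F$ act on $\Z[\zeta_t]$, with $U$ acting by multiplications and $C$ by Galois automorphisms. Let $E_0$ act on $U$ through $C$. The semidirect product $UE_0$ acts diagonally on $\widetilde M=M\otimes\Z[\zeta_t]$, through $E_0$ on the first factor and through $F$ on the second. Then $\widetilde M\rtimes UE_0$ is a group in $\NN$ over $F$. Its kernel is isomorphic to that of the marked group $M^{t-1}\rtimes E_0$.

Since $t\nmid|M|$, the group $U$ has no non-zero fixed points on $\widetilde M$. The same holds for every $g\in E_0$ outside the kernel, because $g^c$ acts as $g^c\otimes1$. As in Lemma~\ref{remove}(b), we obtain the stated values with $\widetilde\rho=\rho(M^{t-1}\rtimes E_0)$. Removing $M^{t-2}$, we get $\widetilde\rho\to\rho(M\rtimes E_0)\tok\kappa\rho$.
\end{proof}

Next we introduce the basic marked groups. Let $d$ be an $\omega$-number divisible by $c^2$. Let $W$ be either $0$ or $\Z[\zeta_r]/(c^e)$, where $r\neq c$ is a prime divisor of $d$. In the latter case $C_d$ acts on $W$ through its quotient $C_r$, by multiplication; this action of $C_r$ is semiregular on $W\setminus\{0\}$. For a $td$-good integer $n$, set
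\[Z(W,d,n)=(W\oplus V(n))\rtimes C_d,\]
where $C_d$ acts on $V(n)$ through a faithful character. We mark this group by the map $C_d\to C$. Then $V(n)$ is removable, and $f_C=(d/c)\,b_r(|W|)$. By \eqref{ab}, the weight is
\[z(W,d,n)=1+(n-1)\tau(W,d),\qquad\text{where}\qquad\tau(W,d)=\frac{|W|\,[d/c]}{b_r(|W|)}\]
(the denominator is $1$ if $W=0$). The weight is unchanged if $V(nn')$ is replaced by $V(n)\oplus V(n')$. Hence, for $td$-good $n$ and $n'$,
\begin{equation}\label{discard}
z(W,d,nn')\to z(W,d,n).
\end{equation}

The next lemma is the source of the non-normality in $H$.

\begin{lemma}\label{gain}
Let $W$ and $d$ be as above, and let $r\in\omega$ be a divisor of $d$ with $r\equiv1\pmod t$, such that $C_d$ acts on $W$ through $C_r$. Suppose that $m,n$ are $tr^ed$-good, that $m$ is an $\omega'$-number, and that $n-1=r^{2e}(m-1)$. Then
\[1\Tok{r^e}z(W,r^ed,n).\]
\end{lemma}

\begin{proof}
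The marked $\omega$-group $E_0=(W\rtimes C_d)\times C_{r^e}$ has weight $1$. Let $\psi$ and $\chi$ be faithful characters of $C_d$ and $C_{r^e}$, and let $a$ have order $t$ modulo $r^e$. The module
\[M=\bigoplus_{i=0}^{t-1}V(m,\psi\chi^{a^i})\]
is removable for $E_0$. We now let $U$ act in a different way: it centralizes $W\rtimes C_d$, acts on $C_{r^e}$ by the powers of $a$, and permutes the summands of $M$ cyclically. This gives a group $Y=(M\rtimes E_0)U$ over $U\times C$. Its kernel is $(W\oplus M)\rtimes T$, where $T=C_{d/c}\times C_{r^e}$.

Put $\alpha=(d/c)\,b_r(|W|)$. The $C$-invariant characters of the kernel are those of $W\rtimes T$, and such a character is $U$-invariant exactly when it is trivial on $C_{r^e}$. Hence
\[f_{U\times C}(Y)=\alpha,\qquad f_C(Y)=r^e\alpha,\qquad f_1(Y)=r^e\alpha\,\rho(M\rtimes E_0).\]
The set $(W\oplus M)\setminus W$ contains $|W|(m-1)$ fixed points of $U$. Each of them has a non-zero component in every summand of $M$. Since $r\nmid a-1$, it has trivial stabilizer in $T$. By Lemma~\ref{fixed},
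\[f_U(Y)=\alpha+|W|(m-1)r^{2e}(d/c)[r^ed/c]=\alpha\,z(W,r^ed,n).\]
Now Lemma~\ref{remove}(a) applies.
\end{proof}

The following two lemmas make $d$ smaller. The first reduces the exponent of a prime, and the second removes a prime.

\begin{lemma}\label{lower}
In each of the following relations, assume that $Q,Q_1,Q_2$ are $\omega$-numbers that are $2td$-good, where $d$ is the largest middle argument occurring.
\begin{enumeratei}
\item $z(W,r^bc^s,Q)\Rightarrow z(W,rc^s,Q)$, for $b,s\geq2$ and $W=\Z[\zeta_r]/(c^e)$.
\item $z(0,c^b,Q)\Rightarrow z(0,c^2,Q)$, for $b\geq3$.
\item $z(0,c^2,Q_1)\,z(0,c^2,Q_2)\Rightarrow z(0,c^3,Q_1Q_2)$.
\end{enumeratei}
\end{lemma}

\begin{proof}
In (a) put $(p,a)=(r,1)$. In (b) and (c) put $(p,a)=(c,2)$ and $W=0$, with $b=3$ in (c). In (a) and (b) put $Q_1=Q$ and $Q_2=1$. Let $u=|W|$ and $L=2td$. We construct two modules, for two abelian groups of order $p^b$, having the same orbit lengths.

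Set $\Pi_{a-1}=1$ and $\phi_{a-1}=u$. For $j=a,\dots,b-1$ we proceed as follows. Let $(\epsilon_1,\epsilon_2)$ be $(uQ_1,Q_2)$ if $j=a$, and $(1,1)$ otherwise. We choose primes $\eta_j,x_j,y_j,\theta_j$, outside $\omega$ and congruent to $1$ modulo $L$, and we put
\[(\lambda_{j1},\lambda_{j2},\lambda_{j3})=(\epsilon_1x_j,\ \epsilon_2\eta_jy_j,\ \theta_j),\qquad
\Pi_j=\Pi_{j-1}\lambda_{j1}\lambda_{j2}\lambda_{j3},\qquad\phi_j=\phi_{j-1}\eta_jx_j.\]
The choice is to be made so that
\begin{equation}\label{level}
\Pi_{j-1}+\sum_{i=1}^3(\lambda_{ji}-1)=\phi_j.
\end{equation}
To see that this is possible, fix $\eta_j>Q_1$ and rewrite \eqref{level} as
\[\theta_j=(\phi_{j-1}\eta_j-\epsilon_1)x_j-\epsilon_2\eta_jy_j+3-\Pi_{j-1}.\]
For $j>a$ we have $\Pi_{j-1}\equiv\phi_{j-1}\equiv u\pmod L$. So, for every $j$, the congruences $x_j\equiv y_j\equiv1$ imply $\theta_j\equiv1\pmod L$. No odd prime divides all the coefficients of this form: its constant term is $2$ if $j=a$, and its first two coefficients are coprime if $j>a$. Hence Theorem~\ref{primes}(a) applies to the three forms $x_j,y_j,\theta_j$. Note that $\Pi_{b-1}/\phi_{b-1}=Q_1Q_2\prod_jy_j\theta_j$.

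Let $A$ be the abelian group with character group $\Z/p^{b-1}\times\Z/p$. For $a\leq j<b$ and $1\leq i\leq3$, the character $\chi_{ji}=(p^{b-1-j},i)$ has order $p^j$. Any two or more of these characters, with largest first index $j$, generate a group of order $p^{j+1}$. Let $V$ be the direct sum of modules of order $\lambda_{ji}$ on whose non-zero elements $A/\ker\chi_{ji}$ acts semiregularly. We use the modules $V(\,\cdot\,,\chi_{ji})$, except that $W$ accounts for the factor $u$. Then the left side of \eqref{level} is the number of elements of $V$ whose orbit has length at most $p^j$.

Let $A'=C_{p^b}$. Let $V'$ be the direct sum of $W$, on which $A'$ acts through its quotient of order $p^a$, of modules $V(\eta_jx_j)$ with characters of order $p^j$ ($a\leq j<b$), and of $V(\Pi_{b-1}/\phi_{b-1})$ with a faithful character. Then $\phi_j$ is the number of elements of $V'$ whose orbit has length at most $p^j$. Moreover $|V|=|V'|$, and in both modules every non-zero element has an orbit of length at least $p^a$. So the orbit lengths agree.

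In (a), let a further direct factor $C_{c^s}$ act trivially on $W$ and through a faithful character on all the other summands. We use this factor to mark the two semidirect products. On both sides, the orbit length of every element outside $W$ is multiplied by $c^s$.

In (b) and (c), we mark $V'\rtimes A'$ by $A'\to C$, and $V\rtimes A$ by the character $(c^{b-2},0)$. This character equals $c^{j-1}\chi_{ji}$ for all $j\geq2$.

In every case, the summands other than $W$ are removable. By \eqref{ab} and Lemma~\ref{remove}(b), the two marked groups have the same $f$ and the same $f_C$, hence the same weight by \eqref{wt}. Now delete the $\omega'$-parts of the modules. By \eqref{ab} again, the weights of the remaining $\omega$-groups are the two sides of the stated relation. The group built from $V'$ gives the left side in (a) and (b), and the right side in (c). The result follows from Lemma~\ref{remove}(b).
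\end{proof}

\begin{lemma}\label{transfer}
Let $r\in\omega\setminus\{c\}$, $e\geq1$, $W=\Z[\zeta_r]/(c^e)$ and $s=re+1$. Suppose that $m,n$ are $trc^s$-good, that $m$ is an $\omega'$-number, and that $n-1=|W|^2(m-1)$. If $Q$ is the $\omega$-part of $n$, then
\[z(W,rc^s,Q)\Rightarrow z(0,c^s,Q).\]
\end{lemma}

\begin{proof}
Put $u=|W|$, so that $uc^e=c^{s-1}$. The elements $\zeta_r^i$ of $W$ are characters of $\widehat W$; they generate $W$, and their sum is zero. Let
\[M=\bigoplus_{i=0}^{r-1}V(m,\zeta_r^i).\]
This is a module for the Frobenius group $\widehat WC_r$, with $C_r$ permuting the summands. We also let $C_{c^{e+1}}$ act on $M$ faithfully by scalars, and we let $C_r\times C_{c^s}$ act on $V(n)$ faithfully by scalars.

Let $C^*$ be the fibre product of $C_{c^{e+1}}$ and $C_{c^s}$ over $C$. Consider the marked groups
\[T=\widehat WC_r\times C^*,\qquad E_0=V(Q)\rtimes T,\qquad E=(M\oplus V(n))\rtimes T.\]
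If $g\in T$ lies outside the kernel, then $g^{rc^e}$ acts as a non-trivial scalar on both $M$ and $V(n)$. So these modules are removable, and
\[f_C(E)=f_C(T)=rc^ec^{s-1}b_r(u).\]
The kernel of $E_0$ is the direct product of $C_{c^e}$ with the kernel of $Z(W,rc^s,Q)$, and $\rho(E_0)=z(W,rc^s,Q)$. We have to prove that $\rho(E)\to z(0,c^s,Q)$.

The kernel of $E$ is $(X\times Z)C_r$, where
\[X=M\rtimes(\widehat W\times C_{c^e}),\qquad Z=V(n)\rtimes C_{c^{s-1}}.\]
A non-zero element of $M$ fixed by $C_r$ has all its $r$ components non-zero. Suppose that $(x,y)\in\widehat W\times C_{c^e}$ fixes it. Multiplying the $r$ scalars by which $(x,y)$ acts on the summands, we get $y^r=1$. So $y=1$, and then $x=1$. By Lemma~\ref{fixed}, the $C_r$-invariant characters of $X$ contribute
\[c^e+(m-1)u^2c^e[c^{s-1}]=c^e\beta,\qquad\text{where }\beta=b_{c^{s-1}}(n)=z(0,c^s,n).\]
Those of $Z$ contribute $c^{s-1}$, whereas $f(Z)=c^{s-1}\beta$. Thus $\beta$ occurs in both terms of Lemma~\ref{marks}(a), and we obtain
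\[\rho(E)=\beta\rho',\qquad\text{where }\rho'=\frac{(1-[r])c^e+[r]f(X)}{c^e\,b_r(u)}.\]

Now consider the marked group
\[E'=(M\oplus W)\rtimes(\widehat W\times C_r\times C_{c^{e+1}}).\]
Here $\widehat W$ and $C_{c^{e+1}}$ act on $M$ as before and trivially on $W$, while $C_r$ acts naturally on $W$ and faithfully \emph{by scalars} on $M$. The module $M$ is removable, and removing it leaves a group of weight $1$. Hence $f_C(E')=ruc^e\,b_r(u)$ and $\rho(E')\to1$. The kernel of $E'$ is $(X\times\widehat W)C_r$. By Lemmas \ref{marks}(a) and \ref{fixed},
\[f_1(E')=ru\big((1-[r])c^e+[r]f(X)\big).\]
So $\rho'=\rho(E')\to1$. Together with \eqref{discard}, this gives $\rho(E)\to\beta\to z(0,c^s,Q)$.
\end{proof}

The last lemma trades the weight $z(0,c^2,Q)$ for a constant factor.

\begin{lemma}\label{pass}
Let $\Theta=\prod_{j=1}^Nz(W_j,d_j,n_j)$, where $n_j$ is $2tcd_j$-good and exceeds every prime in $\omega$, and assume $3\cdot2^N+1\leq c$. Let $\eta>n$ be $2tc^2$-good integers, let $Q$ be the $\omega$-part of $n$, and let $x_1$ be $c$-good. Then there are a $c$-good multiple $x$ of $x_1$ and a weight $\rho^*$ such that
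\[z(0,c^2,Q)\Rightarrow\rho^*\qquad\text{and}\qquad\frac{\st{\eta x\Theta\rho^*}}{\st{nx\Theta}}\in\HH.\]
\end{lemma}

\begin{proof}
We go through three steps.

\smallskip
\emph{Step 1: a multiple of $\Theta$ as a sum.} By Dirichlet's theorem there are primes $m_j$ with $m_j-1=(n_j-1)h_j$, where $1<h_j\equiv1\pmod c$. Put
\[X_j=(m_j-1)\tau(W_j,d_j),\qquad Y_S=\prod_{i\in S}(1+X_i).\]
Let $(S,j)$ range over the $2^N-1$ pairs with $1\leq j\leq N$ and $S\subseteq\{1,\dots,j-1\}$. Since $1+X_i/h_i=(1-1/h_i)+(1+X_i)/h_i$, we have
\[\Theta-1=\sum_j\frac{X_j}{h_j}\prod_{i<j}\Big(1+\frac{X_i}{h_i}\Big)=\sum_{(S,j)}a_{S,j}X_jY_S,\]
where the $a_{S,j}$ are positive rational numbers whose denominators divide $h=\prod_j h_j$. By the same telescoping, every $Y_S-1$ is a sum of terms $X_iY_{S'}$.

Let $x=x_1h^{(c-1)l}$, with $l$ large, and put $R=x(\eta-n)$. Then $x$ is $c$-good, and
\[R(\Theta-1)=\sum_{(S,j)}\big(R_{S,j}X_jY_S+3(Y_S-1)\big),\]
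where each $R_{S,j}$ is an integer differing from $Ra_{S,j}$ by a constant independent of $l$. By Theorem~\ref{primes}(b), for large $l$ each $R_{S,j}$ is a sum of three positive integers $\mu$ for which $1+\mu(m_j-1)$ is prime. Let $\mathcal W$ be the resulting list of $3(2^N-1)$ elements $Y_S(1+\mu X_j)$. Then
\[\sum_{\rho\in\mathcal W}(\rho-1)=R(\Theta-1).\]
Each member of $\mathcal W$ is a product of weights $z(W_i,d_i,p)$, where $p$ is a prime congruent to $1$ modulo $n_i-1$. In particular, $p\notin\omega$ and $p$ is $tcd_i$-good.

Since $2tc^2$ divides both $R$ and $\eta-1$, Theorem~\ref{primes}(b) also gives primes $p_1,p_2,p_3\equiv1\pmod{2tc^2}$ with
\[(\eta-1)+(p_1-1)+(p_2-1)+(p_3-1)=R.\]
They can be taken outside $\omega$: by \cite{A} the number of representations is $\gg R^2/\log^3R$, and only $O(R)$ of them involve a prime in $\omega$.

Let $\rho_0=nx\Theta$, and let $\rho_1,\rho_2,\dots$ be the members of $\mathcal W$ followed by $\eta,p_1,p_2,p_3$. This makes $3\cdot2^N+2\leq c+1$ weights in all. With $\phi=\eta x\Theta$ and $\psi=np_1p_2p_3\prod_{\rho\in\mathcal W}\rho$, we have
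\begin{equation}\label{sumprod}
\sum_{i\geq0}(\rho_i-1)=\phi-1,\qquad\prod_{i\geq0}\rho_i=\phi\psi.
\end{equation}

\smallskip
\emph{Step 2: $\rho^*=\st\psi$ is a weight, and $z(0,c^2,Q)\Rightarrow\rho^*$.} For each factor $z(W,d,p)$ of $\psi$ take the group $Z(W,cd,p)$, and for the constant factor take $V(np_1p_2p_3)\rtimes C_{c^2}$. Regard all of them as groups over $C_{c^2}$. In each of them, every irreducible character of the kernel has stabilizer $1$ or $C_{c^2}$, and $f_1/f_{C_{c^2}}$ is the given factor. So their fibre product $E^*$ has $f_{C_{c^2}}=\alpha$, say, and $f_1=\alpha\psi$, and
\[f(E^*)=c^2\alpha\big(1+w^2(\psi-1)\big)=c^2\alpha\st{\st\psi}.\]
Mark $E^*$ by $C_{c^2}\to C$. Its kernel $K$ then has $f(K)=c\alpha\st\psi$. Lemma~\ref{marks}(a) gives $f_C(E^*)=c\alpha$, so $\rho(E^*)=\st\psi$. The $\omega'$-parts of the modules are removable. By the same computation, deleting them leaves an $\omega$-group of weight $\st Q=z(0,c^2,Q)$.

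\smallskip
\emph{Step 3: $\st{\phi\rho^*}/\st{\rho_0}\in\HH$.} Let $E_i$ be the natural marked group of weight $\rho_i$, a fibre product of groups $Z(W,d,\cdot)$ and $V(\cdot)\rtimes C$. Choose epimorphisms $\chi_i\colon C\times C\to C$ with distinct kernels; there are $c+1$ such kernels. Pull $E_i$ back along $\chi_i$, and let $E$ be the fibre product over $C\times C$ of the resulting groups.

Let $\theta=\theta_0\times\theta_1\times\cdots$ be an irreducible character of the kernel of $E$. Its orbit has length $1$, $c$ or $c^2$, according as none, one, or more of the $\theta_i$ are not $C$-invariant. Moreover, $\theta$ extends to its inertia subgroup: in the first case every $\theta_i$ extends to $E_i$, and otherwise the stabilizer is cyclic. Hence, with $\gamma=c^2\prod_if_C(E_i)$, \eqref{sumprod} gives
\[f(E)=\gamma\big(1+w(\phi-1)+w^2(\phi\psi-\phi)\big)=\gamma\st{\phi\rho^*}.\]
Write $E=M\rtimes A$, where $M$ is the sum of all the modules $V(\cdot)$ used in the groups $E_i$ with $i\geq1$. Deleting these modules replaces $\rho_i$ by $1$ and does not change $f_C(E_i)$. So $f(A)=\gamma\st{\rho_0}$. Also, $A\in\NN$, and $A$ acts on $M$ as an $\omega$-group. Let $U$ act faithfully by scalars on each summand of $M$. By Lemma~\ref{fixed}, the group $M\rtimes(U\times A)$ over $U$ has $f_U=f(A)$ and $f_1=f(E)$. The claim follows.
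\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem A]
Let $c>3100$ be a prime. The argument is divided into five steps.

\smallskip
(a) \emph{The choice of the primes.} Let $\mathcal T$ be given by Proposition~\ref{pairs}(b) for $L=2c^2$, and let $T$ be the product of its elements. Let $p>2kT$ be a large prime. By Zsigmondy's theorem there is a prime $r$ modulo which $c$ has order $pT$; thus $r\equiv1\pmod{pT}$. By Dirichlet's theorem there is a prime $q>(rc^r)^{2k}$ that is congruent to $1$ modulo $T$, is congruent to $2$ modulo $p$, and is a primitive root modulo $r$. For $1\leq e<k$ we then have
\begin{equation}\label{indep}
q\nmid(r^{2e}-1)(c^{2(r-1)e}-1),\qquad r\nmid(q^{2e}-1)(c^{2(q-1)e}-1).
\end{equation}
The first statement holds because $q$ is large. The second holds because $r-1>2e$ and $p\nmid2(q-1)e$. Set $\omega=\{c,r,q\}$.

Apply Proposition~\ref{pairs}(b) with $h_0=\varphi\big(2T(rq)^kc^{qk+1}\big)$. We obtain $t\in\mathcal T$, $\nu\geq0$ and $2tc^2$-good integers $m,n$ with
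\begin{equation}\label{main}
n=t^{\nu+2}m-(t^2-1),\qquad m^2>n.
\end{equation}
Here $m$ is an $\omega'$-number, and the $\omega$-part of $n$ is $Q=(rq)^v$, where $v$ is a positive multiple of $h_0$. From now on we use the notation of Section~3 for these $c$, $t$ and $\omega$.

\smallskip
(b) \emph{There is a product $\Theta$ of ten weights, of the kind considered in Lemma~\ref{pass}, and a $t$-good divisor $\kappa$ of $n$, such that $z(0,c^2,Q)\Rightarrow\rho^*$ implies $\Theta\Tok\kappa\Theta\rho^*$.}

Let $L=2tr^kc^{rk+1}$; by the choice of $h_0$, the number $q^v$ is $L$-good. In view of \eqref{indep}, we can apply Proposition~\ref{pairs}(a) with $g=c^{2(r-1)}$. We obtain $e<k$ and $L$-good integers $m_1,n_1$ such that
\[n_1-1=|W|^2(m_1-1),\qquad\text{where }W=\Z[\zeta_r]/(c^e).\]
Here $m_1$ is an $\omega'$-number, and the $\omega$-part $Q_1$ of $n_1$ is a power of $q$ divisible by $q^v$. A second application, with $g=r^2$, gives $e'<k$ and $L$-good integers $m_2,n_2$ such that
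\[n_2-1=r^{2e'}(m_2-1),\]
where $m_2$ is an $\omega'$-number and $Q_1$ divides $n_2$. With $s=re+1$, put
\begin{align*}
z_1&=z(W,r^{e'+1}c^s,Q_1),& z_2&=z(W,rc^s,Q_1),\\
z_3&=z(0,c^s,q^v),& z_4&=z(0,c^2,q^v).
\end{align*}
Lemmas \ref{gain}, \ref{lower}(a), \ref{transfer} and \ref{lower}(b), together with \eqref{discard}, give respectively
\[1\Tok{r^{e'}}z_1,\qquad z_1\Rightarrow z_2,\qquad z_2\Rightarrow z_3,\qquad z_3\Rightarrow z_4.\]
Interchanging $r$ and $q$, we obtain in the same way $e''<k$ and weights $z_5,\dots,z_8$ with
\[1\Tok{q^{e''}}z_5,\qquad z_5\Rightarrow z_6,\qquad z_6\Rightarrow z_7,\qquad z_7\Rightarrow z_8=z(0,c^2,r^v).\]
Finally, let $z_9=z(0,c^3,Q)$ and $z_{10}=z(0,c^2,Q)$. By Lemma~\ref{lower}(c) and (b),
\[z_4z_8\Rightarrow z_9,\qquad z_9\Rightarrow z_{10}.\]

Set $\Theta=z_1\cdots z_{10}$ and $\kappa=r^{e'}q^{e''}$. By the choice of $h_0$, the factors of $\Theta$ satisfy the hypotheses of Lemma~\ref{pass}, and $\kappa$ divides $Q$. Also, $\kappa$ is $t$-good, as $r\equiv q\equiv1\pmod t$. Multiplying the ten relations above and $z_{10}\Rightarrow\rho^*$ term by term, we get $\Theta\Tok\kappa\Theta\rho^*$.

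\smallskip
(c) \emph{A group $G_0$ with a normal $\omega$-complement.} Since $3\cdot2^{10}+1\leq c$, Lemma~\ref{pass} applies with $\eta=m^c$ and $x_1=t^{\nu+1}$. It yields $x=t^{\nu+1}x_0$, with $x_0$ a $c$-good integer, and a weight $\rho^*$. By (b), we have
\begin{equation}\label{two}
\Theta\Tok\kappa\Theta\rho^*,\qquad\frac{\st{\eta x\Theta\rho^*}}{\st{nx\Theta}}\in\HH.
\end{equation}
Let $G_0$ be the fibre product over $F$ of the following groups. For each of them we list $(f_F,f_U,f_C,f_1)$.
\begin{itemize}
\item The group given by Lemma~\ref{Gside} for the first relation in \eqref{two}. It has $(\alpha,\alpha\Theta,\alpha,\alpha\widetilde\rho)$, where $\widetilde\rho\tok\kappa\Theta\rho^*$.
\item The group $V\rtimes F$, where $V$ is induced from the $U$-module $V(m)$ with a faithful character. It has $(1,1,m,m^c)$.
\item $\nu$ copies of ${\rm GF}(t)^2\rtimes F$, where $F$ acts by the maps $(\lambda,\mu)\mapsto(\lambda,a\mu+b\lambda)$ with $a^c=1$. Each has $(1,t,t,t^2)$.
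\item The group $V(nx_0)\rtimes F$, where $F$ acts through a character of order $c$. It has $(1,nx_0,1,nx_0)$.
\end{itemize}
All of these lie in $\NN$; for the second we use that $m$ is an $\omega'$-number, and for the fourth that $U$ acts trivially. Hence $G_0\in\NN$. By Lemma~\ref{marks}(b) and \eqref{main},
\[f(G_0)=c\big((1-[t])I+[t]J\big),\qquad I=\alpha\st{nx\Theta},\qquad J=n\alpha\st{t^\nu\eta x\widetilde\rho\,}.\]
Recall that $\alpha=f_C(E_0)$ for a marked group $E_0$ of weight $\Theta$. So \eqref{wt} shows that $I\sim f(A_1)$, where $A_1$ is the fibre product of $E_0$ and $V(nx)\rtimes C$.

\smallskip
(d) \emph{A group $H_0$ without a normal $\omega$-complement.} By Lemma~\ref{remove}(c), we have $t^\nu x=t^{2\nu}\cdot tx_0\to t^\nu\cdot tx_0=x$. Hence $t^\nu\eta x\widetilde\rho\tok\kappa\eta x\Theta\rho^*$. Since $n/\kappa$ is $t$-good, all three factors in
\[\frac JI=\frac n\kappa\cdot\frac{\kappa\st{t^\nu\eta x\widetilde\rho\,}}{\st{\eta x\Theta\rho^*}}\cdot\frac{\st{\eta x\Theta\rho^*}}{\st{nx\Theta}}\]
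lie in $\HH$. Thus there are a solvable group $H_0$ over $U$ and a group $A_2\in\NN$ such that
\[f_1(H_0)/f_U(H_0)=J/I,\qquad f_U(H_0)\sim f(A_2).\]

Let $K$ be the kernel of $H_0$. The constant term of $J$ is $n$ times that of $I$. Therefore the $U$-invariant linear characters of $K$ form a subgroup of index $n$ in $\irr{K/K'}$. Suppose that $H_0$ has a normal $\omega$-complement. This subgroup maps onto $U$, and it centralizes the Sylow $r$-subgroup of $K/K'$. So the index $n$ is prime to $r$, a contradiction. Hence $H_0\notin\NN$.

\smallskip
(e) \emph{Conclusion.} By Lemma~\ref{marks}(a),
\[f(H_0)=t\,f_U(H_0)\Big(1-[t]+[t]\frac JI\Big),\qquad\text{whereas}\qquad f(G_0)=c\,I\Big(1-[t]+[t]\frac JI\Big).\]
It follows that $f(G_0\times A_2)\sim f(H_0\times A_1)$. Choose positive integers $a,b$ with $a\,f(G_0\times A_2)=b\,f(H_0\times A_1)$, and set
\[G=G_0\times A_2\times C_a,\qquad H=H_0\times A_1\times C_b.\]
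These groups are solvable, and $f(G)=f(H)$, so $\C G\cong\C H$. The group $G$ lies in $\NN$. The group $H$ does not, since its subgroup $H_0$ does not. Finally, $c$ is the least element of $\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} R. Ayoub, \emph{On Rademacher's extension of the Goldbach--Vinogradoff theorem}, Trans. Amer. Math. Soc. 74 (1953), 482--491.

\bibitem{BFT} W.D. Banks, T. Freiberg, C.L. Turnage-Butterbaugh, \emph{Consecutive primes in tuples}, Acta Arith. 167 (2015), 261--266.

\bibitem{B} R. Brauer, \emph{Representations of finite groups}, in: Lectures on Modern Mathematics, Vol. I, Wiley, New York, 1963, 133--175.

\bibitem{CDPS} C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, \emph{Groups whose character degree graph has diameter three}, Israel J. Math. 215 (2016), 523--558.

\bibitem{CH} J. Cossey, T. Hawkes, \emph{Computing the order of the nilpotent residual of a finite group from knowledge of its group algebra}, Arch. Math. (Basel) 60 (1993), 115--120.

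\bibitem{GGPY} D.A. Goldston, S.W. Graham, J. Pintz, C.Y. Y{\i}ld{\i}r{\i}m, \emph{Small gaps between almost primes, the parity problem, and some conjectures of Erd\H{o}s on consecutive integers}, Int. Math. Res. Not. (2011), 1439--1450.

\bibitem{GT} B. Green, T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{GT2} B. Green, T. Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. 175 (2012), 541--566.

\bibitem{GTZ} B. Green, T. Tao, T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. 176 (2012), 1231--1372.

\bibitem{H} T. Hawkes, \emph{On groups having isomorphic group algebras}, J. Algebra 167 (1994), 557--577.

\bibitem{HB} D.R. Heath-Brown, \emph{The divisor function at consecutive integers}, Mathematika 31 (1984), 141--149.

\bibitem{I} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

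\bibitem{I2} I.M. Isaacs, \emph{Recovering information about a group from its complex group algebra}, Arch. Math. (Basel) 47 (1986), 293--295.

\bibitem{L} M.L. Lewis, \emph{Solvable groups whose degree graphs have two connected components}, J. Group Theory 4 (2001), 255--275.

\bibitem{M} S. Mattarei, \emph{Retrieving information about a group from its character degrees or from its class sizes}, Proc. Amer. Math. Soc. 134 (2006), 2189--2195.

\bibitem{May} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015), 383--413.

\end{thebibliography}

\end{document}
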